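\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ot}{\otimes}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Fusion Categories of Irrational Dimension with Two Prime Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

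The Frobenius-Perron dimension $D$ of a fusion category \cite{eno} is the analogue of the order of a finite group. Etingof, Gelaki and Ostrik \cite{ego} posed the problem of classifying the fusion categories with a prescribed $D$, and solved it when $D$ is a product of two distinct primes. The dimensions $p^aq^b$ and $pqr$ were later treated in \cite{eno2}. Recently the semisimplicity assumption was removed in dimensions $p$ and $pq$ \cite{egno,en}, and categories of prime global dimension were classified \cite{msy}. In all of these results the prescribed dimension is a rational integer. This leaves out most of the categories which do not come from finite groups, among them the even parts of the Haagerup subfactor \cite{ah}.

In general $D$ is an algebraic integer, and it can still be factored. We call $D$ {\em square-free} if it generates a product of distinct prime ideals in the ring of integers of $\BQ(D)$. The {\em prime divisors} of $D$ are the prime numbers dividing its norm. A rational $D$ is square-free with two prime divisors exactly when $D=pq$. In this paper we treat irrational $D$ of this kind, for pseudounitary categories. This class contains all unitary fusion categories and all fusion categories of integer dimension. It turns out that the factorization of $D$ alone singles out the Fibonacci category and the Haagerup-Izumi series.

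Let $\Fib$ be the Fibonacci category, of dimension $(5+\sqrt5)/2$. For an odd prime $p$ put $d=(p+\sqrt{p^2+4})/2$. We need two fusion rings of dimension
$$p(1+d^2)=p\sqrt{p^2+4}\cdot d .$$
The {\em Haagerup-Izumi ring} $R_p$ \cite{i} has basis $g_i$, $g_iX$ ($i\in\BZ/p\BZ$), with
$$g_ig_j=g_{i+j},\qquad Xg_i=g_{-i}X,\qquad X^2=1+\sum_i g_iX .$$
The ring $R_p'$ is commutative of rank $p+1$. Its basis consists of $1$, an element $Y$ of dimension $d$, and elements $Y_i^\pm=Y_{-i}^\pm$ ($0\ne i\in\BZ/p\BZ$) of dimension $d\pm1$. If $\Sigma$ is the sum of all basis elements other than $1$, and $Y_0^\pm:=Y\pm1$, then
\begin{equation}\label{dual}
\begin{gathered}
Y^2=\Sigma+1,\qquad YY_i^\pm=\Sigma\pm Y_i^\pm,\qquad Y_i^+Y_j^-=\Sigma,\\
Y_i^\pm Y_j^\pm=\Sigma\pm(Y^\pm_{i+j}+Y^\pm_{i-j}).
\end{gathered}
\end{equation}
The rings $R_3$ and $R_3'$ are the Grothendieck rings of the two even parts of the Haagerup subfactor (see \cite{gs}). Our main result is the following.

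\begin{theorem}\label{main}
Let $\cC$ be a pseudounitary fusion category whose dimension is irrational and square-free, with exactly two prime divisors $p,q$. Then, up to interchanging $p$ and $q$, one of the following holds.

(i) $q=5$ and $\cC\cong\Fib\boxtimes\Vect_{\BZ/p\BZ}^{\omega}$ for some $\omega\in H^3(\BZ/p\BZ,\BC^*)$.

(ii) $q=p^2+4$ and the Grothendieck ring of $\cC$ is $R_p$ or $R_p'$.
\end{theorem}

We deduce it from a result on quadratic dimensions, in which the number of prime divisors is arbitrary.

\begin{theorem}\label{quad}
Let $\cC$ be a pseudounitary fusion category of dimension $D$. Suppose that $\BQ(D)$ is a quadratic field, of discriminant $\Delta$, and that $D$ is not divisible by the square of a ramified prime ideal. Then $\Delta$ is odd and
$$D=m\sqrt{\Delta}\,\ve,$$
where $m$ is a positive integer prime to $\Delta$ and $\ve>1$ is a unit of norm $-1$. The integer $a=\ve-\ve^{-1}$ divides $m$. Moreover:

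(i) If $a=1$, then $\Delta=5$ and $\cC\cong\Fib\boxtimes\cC_0$, where $\cC_0$ has dimension $m$.

(ii) If $a=m$ is odd and greater than $1$, then $\Delta=m^2+4$ and the Drinfeld center of $\cC$ has $m^2+3$ simple objects, all self-dual. They are $\be$, one object of dimension $\ve^2$, $(m^2-1)/2$ objects of dimension $m\ve+2$, and $(m^2+3)/2$ objects of dimension $m\ve$.

(iii) If $a=m$ is a prime $p$, then $p$ is odd and the Grothendieck ring of $\cC$ is $R_p$ or $R'_p$.
\end{theorem}

The dimensions in (ii) are those of the Haagerup-Izumi modular data of Evans and Gannon \cite{evg}. In \cite{i,evg} one starts from the fusion rules $R_p$ and computes the center. Here the implication runs the other way: the dimension determines the shape of the center, and the center determines the fusion rules.

\begin{corollary}\label{haag}
Let $p$ be an odd prime such that $p^2+4$ is square-free. Every pseudounitary fusion category of dimension $p(1+d^2)$ has Grothendieck ring $R_p$ or $R_p'$. In particular, a pseudounitary fusion category of dimension $(39+9\sqrt{13})/2$ has the fusion rules of an even part of the Haagerup subfactor.
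\end{corollary}

In case (ii) of Theorem \ref{main} we determine the Grothendieck ring, but we do not classify its categorifications or prove that they exist. Existence for $R_3$, $R_5$ and $R_7$ is known from \cite{ah,i,evg}. We also do not describe the categories in Theorem \ref{quad} with $1<a<m$, or with $a=m$ even.

The model for our argument is Brauer's study of groups whose order is divisible by a prime exactly once \cite{br}, with the modular group representation of the center in place of the character table. The use of representations of $\SL_2(\BZ/N\BZ)$ to constrain modular data is by now standard; see for instance \cite{nrww}. The Galois orbit of the unit object in the center, which is our starting point, is also the basic tool in \cite{s}.

The paper is arranged as follows.

Section 2 collects the known facts about the center that we use.

In Section 3 we study a prime $q$ which ramifies in $\BQ(D)$ and divides $D$ only once. We show that the unit object and one of its Galois conjugates account for a Weil representation of $\SL_2(\BF_q)$. This gives a linear relation between dimensions.

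In Section 4 we use this relation to prove that $a$ divides $m$, and we settle the case $a=1$.

In Section 5 we treat the case $a=m$, using the second Frobenius-Schur indicator.

In Section 6 we recover the fusion rules of $\cC$ when $m$ is a prime.

In Section 7 we prove Theorem \ref{main}.

The ground field is $\BC$ throughout.

\section{Preliminaries}

Let $\cC$ be a pseudounitary fusion category. We give it the spherical structure for which the dimension $d_X$ of every object $X$ equals its Frobenius-Perron dimension (\cite{eno}, Proposition 8.23). The dimension $D$ of $\cC$ is a totally positive algebraic integer, and is divisible by the dimension of any fusion subcategory (\cite{eno}, Theorem 2.3 and Proposition 8.15). A fusion category of prime dimension $p$ is equivalent to $\Vect^\omega_{\BZ/p\BZ}$ (\cite{eno}, Corollary 8.30). We put $K=\BQ(D)$ and write $\Gr(\cC)$ for the Grothendieck ring.

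The Drinfeld center $\cZ$ of $\cC$ is a modular category of dimension $D^2$. Consider the Hermitian space with an orthonormal basis $e_x$ indexed by the simple objects $x$ of $\cZ$. On it act the unitary $S$-matrix $S$ and the diagonal matrix $T$ of twists $\theta_x$. We put
$$t_x=S_{x\be}=d_x/D>0.$$
For $f\in\Gr(\cZ)\ot\BC$ let $N_f$ be the matrix of multiplication by $f$. By the Verlinde formula, the matrices $N_f$ are exactly those of the form $SPS^{-1}$ with $P$ diagonal, and the characters of $\Gr(\cZ)$ are the maps $y\mapsto S_{yx}/t_x$. Since $t_x^{-2}=\sum_y|S_{yx}/t_x|^2$, the number $1/t_x$ is an algebraic integer. It divides $D$.

Let $N$ be the order of $T$. The prime divisors of $N$ are exactly the prime divisors of $D$ (\cite{bnrw}, Theorem 3.9). By \cite{ns2}, the assignment
$$\mathfrak s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto S,\qquad
\mathfrak t=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T$$
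defines a representation $\rho$ of $\Gamma=\SL_2(\BZ/N\BZ)$ by matrices over $\BQ(\zeta_N)$. The group $\Gamma$ is the direct product of its factors $\Gamma_q=\SL_2(\BZ/N_q\BZ)$, where $N_q$ is the $q$-part of $N$. We write $S_q$ and $T_q$ for the images of the $q$-components of $\mathfrak s$ and $\mathfrak t$. For an integer $n$ we write $\Gamma_n$, $S_n$, $T_n$ for the corresponding products over the primes dividing $n$.

For $j\in(\BZ/N\BZ)^*$ let $\sigma_j$ be the automorphism $\zeta_N\mapsto\zeta_N^j$, and let $G_j$ be the image under $\rho$ of the diagonal matrix with entries $j^{-1},j$. Then $G_j$ is a signed permutation matrix and $\sigma_j(S)=SG_j$ (\cite{cg}; \cite{dln}, Theorem II). Since $D$ is totally positive, $G_je_\be=e_z$ for some simple object $z$, with no sign, and
\begin{equation}\label{galois}
\sigma_j(t_x)=S_{xz}\quad\text{for all }x,\qquad t_z=1/\sigma_j(D).
\end{equation}
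The object $z$ is self-dual, because $G_j$ commutes with $S^2$. As $D/\sigma_j(D)=d_z$ is an algebraic integer for every $j$, the ideal generated by $D$ is Galois invariant.

Let $A=\bigoplus_xA_x\,x$ be the image of $\be$ under the right adjoint of the forgetful functor $\cZ\to\cC$. It is a Lagrangian algebra, and $\cC$ is the category of $A$-modules in $\cZ$ \cite{dmno}. We have $A_\be=1$, and the vector $\sum_xA_xe_x$, which we also denote by $A$, is $\Gamma$-invariant \cite{ns2}. In particular $\theta_x=1$ whenever $A_x\ne0$. By Theorem 2.13 in \cite{o}, the simple summands $x$ of $A$ correspond to the irreducible representations of $\Gr(\cC)$. The representation attached to $x$ has dimension $A_x$ and formal codegree $1/t_x$. For a one-dimensional representation $h$ the formal codegree is $\sum_X|h(X)|^2$.

Finally, we need two facts about Frobenius-Schur indicators. The first is the equivariance of generalized indicators (\cite{ns2}, Theorem 5.4), applied to the spherical category $\cZ$, whose center is $\cZ\boxtimes\cZ^{\rm rev}$.

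\medskip
(FS1) Let $\gamma\in\SL_2(\BZ)$ have second column $(l,n)$ with $n>0$, and let $X,x,y$ be simple objects of $\cZ$. The $(x,y)$ entry of $\rho(\gamma)N_X\rho(\gamma)^{-1}$ is the trace of $E^{\pm l}$, where $E$ is an operator on $\Hom(x\ot y^*,X^{\ot n})$ such that $E^n$ is the scalar $\theta_y/\theta_x$.
\medskip

The sign in the exponent depends on conventions and will not matter. The second fact is Bantay's formula (\cite{b}; \cite{ns1}, Theorem 7.5).

\medskip
(FS2) For a simple object $x$ of $\cZ$, the number
$$\nu(x)=\sum_{y,y'}\dim\Hom(x,y\ot y')\,t_yt_{y'}(\theta_y/\theta_{y'})^2$$
is $\pm1$ if $x$ is self-dual, and $0$ otherwise.

\section{Categories with a ramified prime}

We first recall the even Weil representation $\cW$ of $\SL_2(\BF_q)$, for an odd prime $q$ and a primitive $q$-th root of unity $\zeta$. It is realized on the even functions on $\BF_q$, and has dimension $(q+1)/2$. The element $\mathfrak t$ acts by multiplication by the function $k\mapsto\zeta^{k^2}$, so its eigenvalues are simple. The element $\mathfrak s$ acts as $\kappa$ times the unitary Fourier transform, where $\kappa^2=\left(\frac{-1}{q}\right)$. The $\mathfrak t$-fixed vectors are the multiples of the delta function $\delta$ at $0$, and the diagonal matrix with entries $j^{-1},j$ multiplies $\delta$ by the Legendre symbol $\left(\frac jq\right)$. Since $\mathfrak s\delta$ is a constant function,
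\begin{equation}\label{weil}
\langle\mathfrak s\delta,\delta\rangle=\kappa/\sqrt q,\qquad
|\langle\mathfrak s\delta,w\rangle|=\sqrt{2/q}
\end{equation}
for every unit eigenvector $w$ of $\mathfrak t$ with eigenvalue different from $1$.

The goal of this section is the following theorem. In it we regard $(\BZ/N_q\BZ)^*$ as a subgroup of $(\BZ/N\BZ)^*$.

\begin{theorem}\label{local}
Let $q$ be a prime which ramifies in $K$, and suppose that $D$ is not divisible by the square of a prime ideal of $K$ over $q$. Then $q$ is odd, $N_q=q$, and there is a simple object $z\ne\be$ of $\cZ$ with the following properties.

(i) For $j\in(\BZ/q\BZ)^*$, the vector $G_je_\be$ is $e_\be$ if $j$ is a square, and $e_z$ otherwise.

(ii) The vector $e_\be+e_z$ is $\Gamma_q$-invariant, and $e_\be-e_z$ generates an even Weil representation of $\Gamma_q$.

(iii) There are $(q-1)/2$ simple objects $g$ of $\cZ$, whose twists are distinct primitive $q$-th roots of unity, such that
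$$t_g=t_z-t_\be .$$
\end{theorem}

We begin with a lemma which holds for any $\cC$. Its proof uses the congruence between indicators and tensor powers that underlies the Cauchy theorem of \cite{ksz}.

\begin{lemma}\label{integral}
Let $q\ne\ell$ be primes and let $\gamma\in\Gamma_q$. The entries of $\rho(\gamma)$ are integral at every prime $\mathfrak l$ of $\BQ(\zeta_N)$ over $\ell$.
\end{lemma}

\begin{proof}
The group $\rho(\Gamma_q)$ is generated by $T_q$ and $ST_qS^{-1}$. So it suffices to show that $SPS^{-1}$ is $\mathfrak l$-integral for every spectral projection $P$ of $T_q$. We have $SPS^{-1}=N_e$ for an idempotent $e\in\Gr(\cZ)\ot\BQ(\zeta_N)$. Suppose that $e$ is not $\mathfrak l$-integral. Then there is $\pi\in\mathfrak l$ such that $f=\pi e=\sum_Xf_XX$ is $\mathfrak l$-integral and nonzero modulo $\mathfrak l$.

Let $N'$ be the part of $N$ prime to $\ell$. Choose a power $n>1$ of $\ell$ such that $n\equiv1\pmod{N'}$ and such that the $n$-th power map is the identity on the residue field of $\mathfrak l$. Choose $\gamma'\in\SL_2(\BZ)$ with second column $(N',n)$. Modulo $N'$ the matrix $\gamma'$ is lower unitriangular. Hence $\rho(\gamma')$ is the product of a power of $STS^{-1}$ and an element of $\rho(\Gamma_\ell)$. The first factor commutes with $N_f$ by the Verlinde formula. The second does too, because $N_f$ is a polynomial in an element of $\rho(\Gamma_q)$.

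Now apply (FS1) to $\gamma'$. The order of $E^{N'}$ is a power of $\ell$, so the trace of $E^{\pm N'}$ is congruent modulo $\mathfrak l$ to the dimension of the space on which it acts. Thus $\rho(\gamma')N_X\rho(\gamma')^{-1}\equiv N_X^n$ for every simple $X$. Since $\Gr(\cZ)$ is commutative,
$$N_f=\rho(\gamma')N_f\rho(\gamma')^{-1}\equiv\sum_Xf_XN_X^n\equiv N_f^n=\pi^{n-1}N_f\equiv0\pmod{\mathfrak l}.$$
This contradicts the choice of $\pi$.
\end{proof}

For the rest of the section $q$ is as in Theorem \ref{local}. Since $K\subset\BQ(\zeta_N)$, the prime $q$ divides $N$. Write $S=S_qS'$, where $S'$ is the product of the other factors of $S$, and put
$$\beta=S_qe_\be=\sum_x\beta_xe_x .$$

\begin{lemma}\label{small}
If $\beta_x\ne0$, then $q|\beta_x|^2$ is a totally positive algebraic integer. Hence the mean of its Galois conjugates is at least $1$, with equality only if $q|\beta_x|^2=1$.
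\end{lemma}

\begin{proof}
By Lemma \ref{integral}, $\beta_x$ is integral at the primes not over $q$. Consider a valuation over $q$, normalized so that $q$ has valuation $1$. Since $q$ ramifies in $K$, our hypothesis says that $D$ has valuation at most $1/2$. The entries of $Se_\be$ are the numbers $d_x/D$, and $S'^{-1}$ is integral at $q$ by Lemma \ref{integral}. So the entries of $\beta=S'^{-1}Se_\be$ have valuation at least $-1/2$. This holds for all valuations over $q$, hence $q|\beta_x|^2$ is an algebraic integer. It is totally positive because $\beta_x$ is cyclotomic. The last statement is the inequality of arithmetic and geometric means.
\end{proof}

\begin{lemma}\label{eigen}
The prime $q$ is odd, and the eigenvalues of $T_q$ other than $1$ are the numbers $\zeta^{k^2}$, $k\in\BF_q^*$, for some primitive $q$-th root of unity $\zeta$.
\end{lemma}

\begin{proof}
We have $\sum_xq|\beta_x|^2=q$. By Lemma \ref{small}, the support of $\beta$ has at most $q$ elements, and if it has exactly $q$ then $|\beta_x|=1/\sqrt q$ on it. All entries of $S'\beta=Se_\be$ are nonzero, and $S'$ commutes with $T_q$. Therefore $\beta$ has a nonzero component in every eigenspace of $T_q$.

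Suppose that $T_q$ has at least $q-1$ eigenvalues other than $1$. Then the support of $\beta$ has exactly $q$ elements, and just one of them, say $x$, is fixed by $T_q$. Since $A$ is invariant,
$$1=\langle e_\be,A\rangle=\langle\beta,A\rangle=A_x\beta_x .$$
So the integer $A_x$ equals $\sqrt q$, which is absurd.

Thus $T_q$ has at most $q-2$ eigenvalues other than $1$. As $T_q\ne1$, we get $q\ne2$. Conjugation by the $G_j$ shows that the set of eigenvalues is stable under the maps $\lambda\mapsto\lambda^{j^2}$. The orbit of a root of unity of order $q^r$ under these maps has $q^{r-1}(q-1)/2$ elements. So there is exactly one orbit besides $\{1\}$, and it has $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{eigen}, $\Gamma_q=\SL_2(\BF_q)$. The character table of this group shows that only three irreducible representations are compatible with the eigenvalues of $T_q$. They are the trivial one, the even Weil representation $\cW$ attached to $\zeta$, and the odd one, of dimension $(q-1)/2$, which has no $\mathfrak t$-fixed vectors. Since $e_\be$ is fixed by $T_q$, we can write $e_\be=\frac12(u+v)$, where $u$ is $\Gamma_q$-invariant and $v$ is a $T_q$-fixed vector in the $\cW$-isotypic component.

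Then $G_je_\be=\frac12(u\pm v)$ according as $j\in(\BZ/q\BZ)^*$ is a square or not. Some such $\sigma_j$ moves $D$, because $q$ ramifies in $K$. So $v\ne0$ by \eqref{galois}, and $\frac12(u-v)=e_z$ with $z\ne\be$. Thus $u=e_\be+e_z$ and $v=e_\be-e_z$. The $\mathfrak t$-fixed vectors in $\cW$ form a line, so $v$ generates a single copy $\cW_0$ of $\cW$, in which $v=\sqrt2\,\delta$. This proves (i) and (ii).

Let $\lambda\ne1$ be an eigenvalue of $T_q$. The $\lambda$-component of $\beta=\frac12(u+S_qv)$ lies in $\cW_0$, and by \eqref{weil} its squared norm is $1/q$. By Lemma \ref{small} it has exactly one nonzero entry. So the $\lambda$-eigenline of $\cW_0$ is spanned by a basis vector $e_g$. The vector $v$ is fixed by $T$, and the other factors of $T$ commute with $\Gamma_q$, so they act trivially on $\cW_0$. Hence $\theta_g=\lambda$.

Finally, $S'e_\be$ is fixed by $T_q$, so its orthogonal projection to $\cW_0$ is $cv$ for some scalar $c$. The projection of $Se_\be$ to $\cW_0$ is then $cS_qv$. By \eqref{weil},
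$$t_g=|\langle Se_\be,e_g\rangle|=2|c|/\sqrt q=|\langle Se_\be,v\rangle|=|t_\be-t_z| .$$
As $d_z\ge1$, this is (iii).
\end{proof}

\section{Categories of quadratic dimension}

In this section and the next two, $\cC$ satisfies the hypotheses of Theorem \ref{quad}. We denote the nontrivial automorphism of $K$ by a prime.

\begin{theorem}\label{divides}
The discriminant $\Delta$ is odd, and $D=m\sqrt\Delta\,\ve$, where $m$ is a positive integer prime to $\Delta$ and $\ve>1$ is a unit of norm $-1$. The integer $a=\ve-\ve^{-1}$ divides $m$.
\end{theorem}

\begin{proof}
Theorem \ref{local} applies to every prime $q$ dividing $\Delta$. So $\Delta$ is odd, hence square-free. Each such $q$ divides $N$, so the prime ideal over $q$ divides $D$, and it does so exactly once. The ideal generated by $D$ is Galois invariant, hence is generated by $m\sqrt\Delta$ for a positive integer $m$ prime to $\Delta$. The unit $\ve=D/(m\sqrt\Delta)$ is positive. Since $D'>0$ we have $\ve'<0$, so $\ve'=-\ve^{-1}$.

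Let $z$ and $g$ be as in Theorem \ref{local}, for some $q$ dividing $\Delta$. By \eqref{galois}, $t_z=1/D'$. So $\ve^2=D/D'=d_z\ge1$, and $\ve>1$ because $D\ne D'$. We obtain
\begin{equation}\label{ts}
t_\be=\frac{\ve^{-1}}{m\sqrt\Delta},\qquad t_z=\frac{\ve}{m\sqrt\Delta},\qquad t_g=\frac{a}{m\sqrt\Delta}.
\end{equation}
Since $1/t_g$ is an algebraic integer, $a^2$ divides $m^2\Delta$. As $\Delta$ is square-free, $a$ divides $m$.
\end{proof}

We write $\ve=(a+b\sqrt\Delta)/2$. Then $b$ is a positive integer, $\ve+\ve^{-1}=b\sqrt\Delta$, and
\begin{equation}\label{pell}
b^2\Delta=a^2+4 .
\end{equation}

\begin{theorem}\label{fib}
If $a=1$, then $\Delta=5$ and $\cC\cong\Fib\boxtimes\cC_0$, where $\cC_0$ is a fusion category of dimension $m$.
\end{theorem}

\begin{proof}
By \eqref{pell}, $\Delta=5$ and $\ve$ is the golden ratio. By Theorem \ref{local} and \eqref{ts}, $\cZ$ has two simple objects $g_1,g_2$ of dimension $\ve$, whose twists are distinct primitive fifth roots of unity.

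Let $g$ be one of them. Then $g\ot g^*=\be\oplus\tau$, where $\tau$ has dimension $\ve<2$. So $\tau$ is simple and self-dual. The object $\tau\ot g$ contains $g$, and the complement has dimension $1$, so it is an invertible object $w$. Hence $g\cong\tau\ot w$, and $\tau\ot\tau\cong g\ot g^*=\be\oplus\tau$. Thus $\tau$ generates a copy of $\Fib$ \cite{o2}. It is nondegenerate, since its dimension is irrational and it has no other nontrivial fusion subcategory. By \cite{m}, $\cZ$ is the product of this copy with its centralizer. The centralizer contains all invertible objects and has dimension $m^2\sqrt5\,\ve$. So the order of $w$, and hence that of $\theta_w$, is prime to $5$. Since $\theta_g=\theta_\tau\theta_w$, the $5$-part of $\theta_\tau$ is $\theta_g$.

In this way $g_1$ and $g_2$ give two nonisomorphic objects $\tau_1,\tau_2$. A simple object of dimension $\ve$ either centralizes $\tau_1$ or has the form $\tau_1\ot w$ with $w$ invertible. In the second case it is contained in its own tensor square only if $w=\be$. So $\tau_2$ centralizes $\tau_1$, and
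$$\cZ=\cB\boxtimes\cZ_0,$$
where $\cB$ is generated by $\tau_1,\tau_2$ and $\cZ_0$ is modular of dimension $m^2$.

Let $j\in(\BZ/5\BZ)^*$ be a nonsquare. The squares of the dimensions of the simple objects of $\cZ_0$ are integers (\cite{eno}, Proposition 8.27) dividing $m^2$. As $m$ is prime to $5$, these dimensions are fixed by $\sigma_j$. On the other hand $\sigma_j(d_{\tau_i})=-\ve^{-1}$. By \eqref{galois}, $z$ is the object whose character is $y\mapsto\sigma_j(d_y)$, so $z=\tau_1\ot\tau_2$. Since $A$ is $G_j$-invariant, $A_z=1$.

The largest subobject $A_1$ of $A$ lying in $\cB$ is a connected \'etale subalgebra (\cite{dno}, Section 3). It contains $\be\oplus z$, whose dimension $1+\ve^2$ is the square root of the dimension of $\cB$. So $A_1$ is Lagrangian in $\cB$, and the category of local $A_1$-modules in $\cZ$ is $\cZ_0$ \cite{dmno}. Now $A$ is an algebra in this category, so $A=A_1\boxtimes A_0$ with $A_0$ a Lagrangian algebra in $\cZ_0$. Therefore $\cC$ is the product of the category of $A_1$-modules in $\cB$ and the category $\cC_0$ of $A_0$-modules in $\cZ_0$. The first factor has dimension $1+\ve^2$ and contains the image of $\tau_1$, so it is $\Fib$.
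\end{proof}

\section{Categories of Haagerup-Izumi dimension}

In this section we prove part (ii) of Theorem \ref{quad}, in the following form.

\begin{theorem}\label{center}
Suppose that $a=m$ is odd and greater than $1$. Then $\Delta=m^2+4$, and all simple objects of $\cZ$ are self-dual. They are $\be$, $z$, $(m^2-1)/2$ objects $c$ with $t_c=1/m$, and $(m^2+3)/2$ objects $g$ with $t_g=1/\sqrt\Delta$ and $\theta_g\ne1$.
\end{theorem}

The prime divisors of $N$ are those of $m\Delta$. So $N$ is odd and $\Gamma=\Gamma_m\times\Gamma_\Delta$. If $\sigma_j$ fixes $D$, then $G_je_\be$ is the basis vector of a self-dual object of dimension $1$. This object is $\be$, since the dimension of $\cZ$ is not divisible by $2$. Hence the object $z$ of Theorem \ref{local} is the same for all primes dividing $\Delta$. By \eqref{galois}, all the numbers $t_x$ lie in $K$, and
\begin{equation}\label{conj}
t_x'=S_{xz}.
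\end{equation}
From \eqref{ts} we get
\begin{equation}\label{sums}
t_z-t_\be=\frac1{\sqrt\Delta},\qquad t_z+t_\be=\frac bm,\qquad t_zt_\be=\frac1{m^2\Delta}.
\end{equation}
Put $u=e_\be+e_z$ and $v=e_\be-e_z$. By Theorem \ref{local}, $u$ is $\Gamma_\Delta$-invariant.

\begin{lemma}\label{inv}
The vector $v$ is $\Gamma_m$-invariant.
\end{lemma}

\begin{proof}
For each prime $q$ dividing $\Delta$, the vector $v$ is $T_q$-fixed and generates an even Weil representation $\cW_q$ of $\Gamma_q$. So $v$ lies in an isotypic component $(\bigotimes_q\cW_q)\ot M$ for $\Gamma_\Delta$, where $\Gamma_m$ acts on $M$, and
$$v=\Big(\bigotimes_q\delta\Big)\ot v_0,\qquad\|v_0\|^2=2 .$$
By \eqref{weil}, $|\langle Sv,v\rangle|=|\langle S_mv_0,v_0\rangle|/\sqrt\Delta$. On the other hand $S_{zz}=t_z'=t_\be$, so
$$\langle Sv,v\rangle=2(t_\be-t_z)=-2/\sqrt\Delta .$$
Thus $|\langle S_mv_0,v_0\rangle|=\|v_0\|^2$, and $v$ is an eigenvector of $S_m$. It is also fixed by $T_m$. So it spans a one-dimensional representation of $\Gamma_m$ which is trivial on $\mathfrak t$, hence trivial.
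\end{proof}

Let $I_\Delta$ be the set of simple objects $g$ with $T_\Delta e_g\ne e_g$. Let $I_m$ consist of the remaining simple objects other than $\be$ and $z$.

\begin{lemma}\label{rational}
For $c\in I_m$ we have $t_c'=t_c$, and $t_c\ge1/m$. For $g\in I_\Delta$ we have $t_g'=-t_g$. The set $I_m$ is not empty.
\end{lemma}

\begin{proof}
By Lemma \ref{inv}, $Sv$ lies in $(\bigotimes_q\cW_q)\ot v_0$. The $T_\Delta$-fixed vectors in this space are the multiples of $v$. So $Sv$ is a multiple of $v$ plus a vector supported on $I_\Delta$. The vector $Su$ is $\Gamma_\Delta$-invariant, so it vanishes on $I_\Delta$. By \eqref{conj}, the entries of $Su$ and $Sv$ at $x$ are $t_x+t_x'$ and $t_x-t_x'$. This gives $t_c'=t_c$ and $t_g'=-t_g$. Then $1/t_c$ is a positive integer dividing $m\sqrt\Delta$, so it divides $m$.

If $I_m$ were empty, then $Su=(t_\be+t_z)u$, so $b=m$ by \eqref{sums}. Then $m^2\Delta=m^2+4$, which is impossible for $m>1$.
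\end{proof}

The next lemma rests on the observation that for odd $N$ the matrix $ST^2S$ is, up to phases, a Galois conjugate of $S$ (compare \cite{cg}).

\begin{lemma}\label{nu}
For $c\in I_m$ and $g\in I_\Delta$ one has $\nu(c)=bm\,t_c$ and $\nu(g)=b^2\sqrt\Delta\,t_g$.
\end{lemma}

\begin{proof}
Substituting the Verlinde formula into (FS2) gives
$$\nu(x)=\sum_y|(ST^2S)_{y\be}|^2\,\overline{S_{xy}}/t_y .$$
Let $j$ be the inverse of $2$ modulo $N$. In $\Gamma$ we have
$$\mathfrak s\mathfrak t^2\mathfrak s=\mathfrak t^{-j}\begin{pmatrix}0&-j\\2&0\end{pmatrix}\mathfrak t^{-j},$$
so $ST^2S=T^{-j}\sigma_j(S)T^{-j}$. Therefore
$$\nu(x)=\sum_y\sigma_j(t_y)^2\,\overline{S_{xy}}/t_y .$$
If $\sigma_j$ were trivial on $K$, the right side would vanish for all $x\ne\be$, by unitarity of $S$. This is false for the self-dual object $z$. So $\sigma_j(t_y)=t_y'$. By Lemma \ref{rational}, $t_y'^2=t_y^2$ unless $y$ is $\be$ or $z$. Using unitarity again, we find for $x\ne\be$
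$$\nu(x)=(t_z^2-t_\be^2)\Big(\frac{t_x}{t_\be}-\frac{t_x'}{t_z}\Big).$$
Now apply Lemma \ref{rational} and \eqref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{center}]
The indicators in Lemma \ref{nu} are positive, so they all equal $1$, and all simple objects are self-dual. For $c\in I_m$ we have $mt_c\ge1$ and $bm\,t_c=1$. As $I_m$ is not empty, it follows that $b=1$ and $t_c=1/m$. Then $t_g=1/\sqrt\Delta$ for $g\in I_\Delta$, and $\Delta=m^2+4$ by \eqref{pell}. Finally, the equalities $\|Su\|^2=\|Sv\|^2=2$ read
$$\frac{2+4|I_m|}{m^2}=2,\qquad\frac{2+4|I_\Delta|}{\Delta}=2 .$$
So $|I_m|=(m^2-1)/2$ and $|I_\Delta|=(m^2+3)/2$.
\end{proof}

Multiplying by $D=m\sqrt\Delta\,\ve$, we get $d_z=\ve^2$, $d_c=\sqrt\Delta\,\ve=m\ve+2$ and $d_g=m\ve$, as claimed in Theorem \ref{quad} (ii).

\section{Categories with Haagerup fusion rules}

Here we complete the proof of Theorem \ref{quad}.

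\begin{theorem}\label{rules}
Suppose that $a=m$ is a prime $p$. Then $p$ is odd, and $\Gr(\cC)$ is isomorphic to $R_p$ or $R_p'$ as a based ring.
\end{theorem}

The case $a=2$ is excluded by \eqref{pell}, since $\Delta$ is odd and greater than $1$. So Theorem \ref{center} applies. In particular $\ve=d$, $\ve^2=1+p\ve$, $D=p(1+\ve^2)$, and the ring of integers of $K$ is $\BZ[\ve]$.

The algebra $A$ contains $\be$ and $z$ once each, and its other summands lie in $I_m$. The equality $\langle Se_\be,A\rangle=1$ gives
\begin{equation}\label{mult}
\sum_{c\in I_m}A_c=p-1 .
\end{equation}
Thus $\Gr(\cC)$ has one character of codegree $D$, namely $X\mapsto d_X$, and one of codegree $D'$. Its other irreducible representations have codegree $p$ and dimensions $A_c$. An automorphism of $\overline\BQ$ fixing $D$ must therefore fix the character $X\mapsto d_X$. So for a simple object $X$ of $\cC$ we can write
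$$d_X=k_X+l_X\ve,\qquad k_X,l_X\in\BZ .$$

\begin{lemma}\label{kl}
One has $l_X\ge0$, and
$$\sum_Xk_X^2=\sum_Xl_X^2=p,\qquad\sum_Xk_Xl_X=0 .$$
\end{lemma}

\begin{proof}
We have $l_X\sqrt\Delta=d_X-d_X'\ge0$, because $|d_X'|\le d_X$. The orthogonality relations for the characters $d_X$ and $d_X'$ are
$$\sum_Xd_X^2=p(1+\ve^2),\qquad\sum_Xd_X'^2=p(1+\ve'^2),\qquad\sum_Xd_Xd_X'=0=p(1+\ve\ve') .$$
They say that the symmetric bilinear form with Gram matrix $\sum_X(k_X,l_X)^T(k_X,l_X)$ agrees with $p$ times the standard form on the basis $(1,\ve)$, $(1,\ve')$ of $\mathbb R^2$.
\end{proof}

Since all $l_X$ are nonnegative, the simple objects with $l_X=0$ span a fusion subcategory $\cC_0$. Its dimension is an integer dividing $p\sqrt\Delta$, so it is $1$ or $p$.

\begin{lemma}\label{first}
If $\cC_0$ has dimension $p$, then $\Gr(\cC)\cong R_p$.
\end{lemma}

\begin{proof}
The simple objects of $\cC_0$ are invertible; call them $g_i$, $i\in\BZ/p\BZ$. They exhaust the sum $\sum_Xk_X^2$, so every other simple object $X$ has dimension $l_X\ve$. The object $X\ot X^*$ has dimension $l_X^2+pl_X^2\ve$, so it contains exactly $l_X^2$ invertible objects. These form the stabilizer of $X$, which has order $1$ or $p$. Hence $l_X=1$ and the stabilizer is trivial. The same holds for the action on the right. By Lemma \ref{kl} there are $p$ noninvertible simple objects, so they are the $g_iX$ for a fixed $X$.

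We have $Xg_i=g_{ri}X$ and $X^*=g_sX$ for some $r,s\in\BZ/p\BZ$. Duality sends $g_iX$ to $g_{s-ri}X$ and is an involution, so $r=\pm1$ and $s=rs$. If $r=1$, then $\Gr(\cC)$ is commutative of rank $2p$. Then it has $2p-2$ characters of codegree $p$, contrary to \eqref{mult}. So $r=-1$ and $s=0$, and
$$X^2=1+\sum_in_ig_iX .$$
Since $X^2$ commutes with $g_1$, we have $n_{i+2}=n_i$. So the $n_i$ are all equal, and comparing dimensions gives $n_i=1$.
\end{proof}

For the other case we need an estimate in the spirit of Cassels \cite{c}. For a cyclotomic number $\alpha$, let $M(\alpha)$ be the mean of the Galois conjugates of $|\alpha|^2$.

\begin{lemma}\label{cassels}
Let $\xi$ be a root of unity of order $p^k>1$ and let $\alpha\in\BZ[\xi]$. Suppose that $\alpha\equiv r$ modulo $1-\xi$, where $r\in\BZ$ and $|r|\le p$. Then
$$(p-1)M(\alpha)\ge|r|(p-|r|).$$
If equality holds and $0\le r<p$, then $\alpha$ is a sum of $r$ powers of $\xi$.
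\end{lemma}

\begin{proof}
The number $F(r)=|r|(p-|r|)$ depends only on $\pm r$ modulo $p$, so we may assume that $0\le r<p$. Suppose first that $k=1$, and write $\alpha=\sum_{i=0}^{p-1}c_i\xi^i$ with $c_i\in\BZ$. Adding the same integer to all the $c_i$, we can arrange that $\sum c_i=r$. Then
$$(p-1)M(\alpha)=p\sum c_i^2-r^2\ge F(r),$$
with equality only if all $c_i$ are $0$ or $1$.

In general write $\alpha=\sum_{0\le i<p^{k-1}}\xi^i\alpha_i$ with $\alpha_i\in\BZ[\zeta_p]$. Then $M(\alpha)=\sum M(\alpha_i)$, and $r$ is the sum of the residues of the $\alpha_i$. As a function on $\BZ/p\BZ$, $F$ satisfies $F(r_1+r_2)\le F(r_1)+F(r_2)$, strictly unless $r_1$ or $r_2$ is zero. Indeed, after changing both signs if necessary, we can take $r_1,r_2\ge0$ with $r_1+r_2\le p$, and then the difference is $2r_1r_2$. This proves the inequality. In the case of equality at most one $\alpha_i$ is nonzero, and we are back in the case $k=1$.
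\end{proof}

\begin{lemma}\label{second}
If $\cC_0$ has dimension $1$, then $\Gr(\cC)\cong R_p'$.
\end{lemma}

\begin{proof}
Now $l_X\ge1$ for all $X\ne\be$, so by Lemma \ref{kl} the rank of $\cC$ is at most $p+1$. By \eqref{mult} the rank is $2+\sum_cA_c^2\ge p+1$. Hence the rank is $p+1$, and $l_X=1$ for all $X\ne\be$. Also $A_c\le1$ for all $c$, so $\Gr(\cC)$ is commutative and has $p-1$ characters of codegree $p$. In the rest of the proof, sums over $X$ run over the $p$ simple objects other than $\be$. By Lemma \ref{kl},
\begin{equation}\label{ks}
\sum k_X=0,\qquad\sum k_X^2=p-1 .
\end{equation}

Let $h$ be a character of codegree $p$. Its orthogonality to $d_X$ and $d_X'$ gives
\begin{equation}\label{hs}
\sum h(X)=0,\qquad\text{and also}\qquad\sum M(h(X))=p-1,
\end{equation}
since all Galois conjugates of $h$ have codegree $p$. The values of $h$ are cyclotomic integers (\cite{eno}, Theorem 8.51). The primitive idempotent attached to $h$ is $\frac1p\big(1+\sum\overline{h(X)}X\big)$, which is integral away from $p$. So modulo a prime not over $p$, the character $h$ is congruent to no other character, and hence is fixed by the inertia group. It follows that $h$ takes values in $\BZ[\xi]$ for a root of unity $\xi$ of $p$-power order.

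Since $\ve^2\equiv1\pmod p$ and $\ve'=-\ve^{-1}$, there is a prime $\mathfrak P$ over $p$, in a field containing all character values, modulo which $\ve\equiv1$ and $\ve'\equiv-1$. Some other character must be congruent to $X\mapsto d_X$ modulo $\mathfrak P$. Otherwise the primitive idempotent of $X\mapsto d_X$ would be $\mathfrak P$-integral, while its coefficient at $\be$ is $1/D$. This other character is not $X\mapsto d_X'$, so it has codegree $p$. Call it $h^+$. Starting from a prime modulo which $\ve\equiv-1$, we get in the same way a character $h^-$ of codegree $p$. Thus for $X\ne\be$
$$h^+(X)\equiv1+k_X,\qquad-h^-(X)\equiv1-k_X\pmod{1-\xi}.$$

Put $r_X=1+k_X$. By \eqref{ks}, $\sum r_X=p$ and $\sum r_X^2=2p-1$, so in particular $|r_X|\le p$. Lemma \ref{cassels} and \eqref{hs} give
$$(p-1)^2\ge p\sum|r_X|-(2p-1),$$
that is, $\sum|r_X|\le p$. Hence all $r_X$ are nonnegative, and equality holds in Lemma \ref{cassels} for each $h^+(X)$. The same argument applies to $-h^-$ and $1-k_X$. Therefore $k_X\in\{0,1,-1\}$. By \eqref{ks} there is one object $Y$ with $k_Y=0$, and there are $(p-1)/2$ objects with $k_X=1$ and as many with $k_X=-1$.

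By the equality case of Lemma \ref{cassels}, $h^+(X)$ is a sum of $1+k_X$ roots of unity of $p$-power order. The object $Y$ is self-dual, being the only one of its dimension, so $h^+(Y)$ is real and equals $1$. By \eqref{hs}, the $p$ roots of unity occurring in the values of $h^+$ add up to zero. As one of them is $1$, they are all the $p$-th roots of unity. So the values of $h^+$ on the objects with $k_X=1$ partition the primitive $p$-th roots of unity into pairs. An element of $\mathrm{Gal}(\BQ(\zeta_p)/\BQ)$ which fixes $h^+$ preserves each pair, so the stabilizer of $h^+$ has order at most $2$. The same holds for $-h^-$ and the objects with $k_X=-1$.

The characters $h^+$ and $h^-$ are not conjugate, since $h^\pm(Y)=\pm1$. Each has at least $(p-1)/2$ conjugates, and there are only $p-1$ characters of codegree $p$. So both stabilizers have order $2$, and the pairs are $\{\zeta_p^i,\zeta_p^{-i}\}$. We can therefore label the objects with $k_X=\pm1$ as $Y_i^\pm$ in such a way that
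$$h^\pm(Y)=\pm1,\qquad h^\pm(Y_i^\pm)=\pm(\zeta_p^i+\zeta_p^{-i}),\qquad h^\pm(Y_i^\mp)=0 .$$
Every character of $\Gr(\cC)$ is a Galois conjugate of $h^+$, $h^-$ or $X\mapsto d_X$. These three take the values $0$, $0$ and $p\ve$ on $\Sigma$, and each of them satisfies the relations \eqref{dual}. So these relations hold in $\Gr(\cC)$.
\end{proof}

Lemmas \ref{first} and \ref{second} prove Theorem \ref{rules}. Theorem \ref{quad} is the combination of Theorems \ref{divides}, \ref{fib}, \ref{center} and \ref{rules}. Corollary \ref{haag} is the case $m=p$, $\ve=d$ of Theorem \ref{quad} (iii).

\section{Categories with two prime divisors}

\begin{proof}[Proof of Theorem \ref{main}]
The prime divisors of $N$ are $p$ and $q$. Since $D$ is square-free, Theorem \ref{local} applies to each of them that ramifies in $K$. By part (i) of that theorem and \eqref{galois}, the group $(\BZ/N\BZ)^*$ acts on $K$ through the Legendre symbols at the ramified primes. So $K$ has degree $2$ or $4$.

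Suppose that the degree is $4$. Then both primes ramify, so $N=pq$ and $K$ is the compositum of the quadratic subfields of $\BQ(\zeta_p)$ and $\BQ(\zeta_q)$. As $K$ is real, $p\equiv q\equiv1\pmod4$. Choose nonsquares $i\in(\BZ/p\BZ)^*$ and $j\in(\BZ/q\BZ)^*$. The vectors $e_\be$, $G_ie_\be$, $G_je_\be$, $G_iG_je_\be$ are four distinct basis vectors, since $D$ has four conjugates. So $e_\be$ is the sum of four joint eigenvectors of $G_i$ and $G_j$, each of squared norm $1/4$. By Theorem \ref{local} (ii), they are $T$-fixed vectors in representations of $\Gamma_p\times\Gamma_q$ of the types
$$\BC\ot\BC,\qquad\cW_p\ot\BC,\qquad\BC\ot\cW_q,\qquad\cW_p\ot\cW_q,$$
where $\cW_p$ and $\cW_q$ are even Weil representations. Hence by \eqref{weil}
$$\frac1D=\langle Se_\be,e_\be\rangle=\frac14\Big(1\pm\frac1{\sqrt p}\Big)\Big(1\pm\frac1{\sqrt q}\Big).$$
The norm of the right side is $\big((p-1)(q-1)/16pq\big)^2$. The norm of $D$ is $(pq)^2$, because $D^2$ generates the same ideal as $pq$. So $(p-1)(q-1)=16$, which forces $p=q=5$. This is a contradiction.

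Thus $K$ is quadratic, and Theorem \ref{quad} applies, with $m\Delta=pq$. If $m=1$, then $a=1$ and $pq=\Delta=5$, which is impossible. So we may assume that $m=p$ and $\Delta=q$. Then $a$ is $1$ or $p$. If $a=1$, then $q=5$ and $\cC\cong\Fib\boxtimes\cC_0$ with $\cC_0$ of prime dimension $p$, which is case (i). If $a=p$, then parts (ii) and (iii) of Theorem \ref{quad} give case (ii).
\end{proof}

\begin{remark}
By \eqref{pell}, the integer $a$ determines both $\Delta$ and $\ve$. So for a given $m$, the number of dimensions $D$ that can occur in Theorem \ref{quad} is at most the number of divisors of $m$.
\end{remark}

\begin{remark}
The cases of Theorem \ref{quad} which we have not described do occur. The product of an even part of the Haagerup subfactor with $\Vect_{\BZ/k\BZ}$, for $k$ prime to $13$, has $a=3$ and $m=3k$. The even parts of the Asaeda-Haagerup subfactor \cite{ah} have dimension $8\sqrt{17}(4+\sqrt{17})$, so that $a=m=8$ and $b=2$. Thus the assumption that $m$ is odd is needed in Theorem \ref{quad} (ii).
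\end{remark}

\begin{remark}
In Theorem \ref{main} it is not enough to assume that $D$ divides $pq$. For any two distinct odd primes, the adjoint subcategory of the Verlinde category of $\mathfrak{sl}_2$ at level $pq-2$ has dimension $pq/(4\sin^2(\pi/pq))$, which is $pq$ times a unit.
\end{remark}

\end{document}
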